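\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A Short Proof of Almost Everywhere Regularity for the Free Boundary
of the $p$-harmonic Obstacle Problem.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u\ge0$ solve $\dv(|\nabla u|^{p-2}\nabla u)=\chi_{\{u>0\}}$, where $2\le p<\infty$.
We give a short proof that $\Hn$-almost every free boundary point either has a
neighborhood in which the free boundary is a $C^{1,\alpha}$ graph, or is two-sided,
meaning that all its blow-ups have the form $\frac{p-1}{p}|x\cdot e|^{p/(p-1)}$.
This recovers Andersson's regularity theorem on the whole set to which his argument
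applies. His printed statement also includes the two-sided points, which that argument
overlooks. We prove this stronger statement only for almost every vertical shift of the
boundary data.
\end{abstract}

\section{Introduction.}

Let $n\ge2$, $2\le p<\infty$ and $q=\frac p{p-1}$. By a \emph{solution} in an open set
$D\subset\R^n$ we mean a function $u\in W^{1,p}_{loc}(D)$ that satisfies, in the weak sense,
\begin{equation}\label{main}
\Delta_pu:=\dv\left(|\nabla u|^{p-2}\nabla u\right)=\chi_{\{u>0\}},\qquad u\ge0 .
\end{equation}
We write $\Omega=\{u>0\}$, and our subject is the free boundary
$\Gamma=\partial\Omega\cap D$.

For $p=2$, Caffarelli \cite{C} shows that a solution close to a half-space solution
is monotone in a cone of directions, and then applies the boundary Harnack principle to its
derivatives. For $p>2$ the linearized equation degenerates on $\Gamma$, and his barriers are
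no longer available. Andersson \cite{A} took another route. He finds one dimensional blow-ups
by combining finiteness of the perimeter, a Carleson measure, traces in $H^{-1/2}$ and a lemma
on iterated blow-ups. He then improves flatness by compactness and an eigenfunction expansion.
For related problems with uniformly elliptic operators, improvement of flatness is carried out
by viscosity methods in \cite{DS,Z}.

We need none of these tools. Our proof has three steps.
\begin{enumerate}
\item With $\nu=\nabla u/|\nabla u|$, one integration by parts shows that
$|\nabla u|^{p-1}|\nabla\nu|^2$ is locally integrable. Its integral scales like an
$(n-1)$-dimensional measure, so at $\Hn$-almost every point it vanishes for all blow-ups.
These are therefore one dimensional.
\item If $u$ is close to a half-space solution, then $u\le\partial_\xi u$ for a cone of
vectors $\xi$. This follows from an energy inequality that uses no lower bound on the
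ellipticity.
\item Once $u$ is monotone, the function $|x|^2\partial_nu$ can take the place of the classical
barrier $|x|^2$. The maximum principle then shows that $\partial_iu/\partial_nu$ is H\"older
continuous at $\Gamma$.
\end{enumerate}

Call $y\in\Gamma$ \emph{two-sided} if every blow-up at $y$ has the form $\frac1q|x\cdot e|^q$
with $|e|=1$, and let $\Sigma$ be the set of such points. The main result is the following.

\begin{thm}\label{MainThm}
Let $2\le p<\infty$ and let $u$ be a solution in $B_1$. There are $\alpha=\alpha(n,p)>0$ and a
relatively open set $\Gamma_0\subset\Gamma$ such that $\Gamma$ is a $C^{1,\alpha}$ graph in a
ball around each point of $\Gamma_0$, and
$$
\Hn\big(\Gamma\setminus(\Gamma_0\cup\Sigma)\big)=0 .
$$
The set $\{u=0\}$ has Lebesgue density zero at each point of $\Sigma$. In particular,
$\Gamma_0$ contains $\Hn$-almost every point of $\Gamma$ at which $\Omega$ has a measure
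theoretic normal.
\end{thm}

\noindent{\bf Comparison with the statement in \cite{A}.}
The theorem printed there reads $\Hn(\Gamma\setminus\Gamma_0)=0$. Its proof starts from the
assertion that $\Omega$ has a measure theoretic normal at $\Hn$-almost every point of $\Gamma$
(Lemma 5(3); we follow the arXiv version). For every solution with this property,
Theorem~\ref{MainThm} gives exactly the printed statement. The assertion is false in general,
however, since De Giorgi's theorem provides normals only on the reduced boundary. The solution
$u=\frac1q|x_n|^q$ has $\Gamma=\Sigma=\{x_n=0\}$, and $\Omega$ has no measure theoretic normal
anywhere on it. This example satisfies the printed conclusion, but it shows that the argument
of \cite{A} omits a set which may have positive measure.

Thus Theorem~\ref{MainThm} covers all the points treated in \cite{A}, but
\emph{we do not prove the printed statement when $\Hn(\Sigma)>0$}. What remains is a unique
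continuation problem, and it depends on more than the smoothness of the right hand side.
Indeed, let $p=2$ and let $h\ge0$ be smooth, small in $C^2$, and zero exactly on a Cantor set of
positive measure in $\R^{n-1}$. Then $u=\frac12x_n^2+h(x')$ solves
$\Delta u=f\chi_{\{u>0\}}$ with $f$ smooth and close to $1$, and $\Gamma$ is that Cantor set;
see \cite{FZ}. For \eqref{main} with $p=n=2$ the problem is settled by Sakai \cite{Sak}. We know
of no solution in the other cases. We can show that the printed statement holds generically;
for $p=2$ much finer results of this kind are in \cite{FRS}.

\begin{thm}\label{Generic}
Let $0\le\varphi\in C^2(\overline{B_1})$. For $t>0$ let $u^t\in W^{1,p}(B_1)$ be the solution
with boundary values $\varphi+t$. Then $\Hn(\Gamma^t\setminus\Gamma_0^t)=0$ for almost every
$t$, where $\Gamma^t$ and $\Gamma^t_0$ are the sets associated with $u^t$.
\end{thm}

Several ideas are borrowed. The identity behind step 1 is of Bochner type, and is familiar
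from the work of Sternberg and Zumbrun \cite{SZ} and, for quasilinear equations, from
\cite{FSV}. Integrable quantities with the same scaling appear in \cite{AP} and
\cite[Section 4]{DS}, and the Carleson measure of \cite{A} serves a similar purpose.
Steps 2 and 3 follow the plan of \cite{C}. The proof of step 2 is an energy method for dead
cores in the spirit of \cite{DV}, closed by De Giorgi's iteration.

Section~\ref{sec:known} lists the standard estimates that we use. The three steps occupy
Sections~\ref{sec:blow}, \ref{sec:mono} and \ref{sec:holder}, and the theorems are deduced in
Section~\ref{sec:end}.

\subsection{Notation.}
\begin{enumerate}
\item $B_r(y)$ is the open ball and $B_r=B_r(0)$. We write $x=(x',x_n)$ and
$\nabla'=(\partial_1,\dots,\partial_{n-1})$.
\item $t_+=\max(t,0)$ and $H(t)=\frac1qt_+^q$. The functions $H(x\cdot e)$, $|e|=1$, are the
half-space solutions.
\item $u_{y,r}(x)=r^{-q}u(y+rx)$. This is a solution whenever $u$ is.
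\item $V(\zeta)=|\zeta|^{p-2}\zeta$. Since $p\ge2$, $V$ is $C^1$ and $DV$ is symmetric and
nonnegative.
\item Constants $c,C,C_1,\dots$ are positive and depend only on $n$ and $p$, unless we say
otherwise.
\end{enumerate}

\section{Regularity and known results.}\label{sec:known}

\begin{lem}\label{known}
Let $u$ be a solution in $D$.
\begin{enumerate}
\item[(a)] There is $\beta=\beta(n,p)\in(0,1)$ such that, if $B_1\subset D$ and $u\le K$ in
$B_1$, then $\|u\|_{C^{1,\beta}(B_{1/2})}\le C(n,p,K)$.
\item[(b)] If $y\in\Gamma$ and $B_{4r}(y)\subset D$, then $cr^q\le\sup_{B_r(y)}u\le Cr^q$.
\item[(c)] $u$ is smooth in $\{\nabla u\ne0\}$. If $\|u\|_{C^{1,\beta}(B_1)}\le K$ and
$|\nabla u|\ge1/K$ in $B_1\subset D$, then $\|u\|_{C^3(B_{1/2})}\le C(n,p,K)$.
\end{enumerate}
\end{lem}

Part (a) is the interior estimate for $|\Delta_pu|\le1$, see \cite{DiB,T}. For (b) see
\cite{KKPS}. The upper bound follows from the Harnack inequality
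$\sup_{B_r(y)}u\le C(u(y)+r^q)$ of \cite{Ser}. The lower bound follows by comparison with
$c|x-x^0|^q$ in $\Omega\cap B_r(x^0)$, letting $x^0\in\Omega$ tend to $y$. Part (c) is Schauder
theory \cite{GT}. We also use Moser's Harnack inequality and the strong maximum principle for
uniformly elliptic linear equations in divergence form \cite[Chapter 8]{GT}.

Since $u\ge0$ is $C^1$, its gradient vanishes on $\{u=0\}$. Hence the open set
$G=\{\nabla u\ne0\}$ lies in $\Omega$. In $G$ we put
$$
z=|\nabla u|,\qquad \nu=\frac{\nabla u}{z},\qquad
A=DV(\nabla u)=z^{p-2}\big(I+(p-2)\nu\otimes\nu\big),
$$
and $Lv=\dv(A\nabla v)$. Then $z^{p-2}I\le A\le(p-1)z^{p-2}I$. Differentiating \eqref{main},
and noting that $A\nabla u=(p-1)V(\nabla u)$, we get
\begin{equation}\label{lin}
L(\partial_iu)=0\quad\text{and}\quad Lu=p-1\qquad\text{in }G.
\end{equation}
Finally, a symmetric matrix $M\ge0$ satisfies $M(X+Y)\cdot(X+Y)\ge0$, that is,
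\begin{equation}\label{CS}
-MX\cdot X-2MX\cdot Y\le MY\cdot Y\qquad\text{for all }X,Y\in\R^n.
\end{equation}

\section{Blow-ups.}\label{sec:blow}

Let $y\in\Gamma$. By Lemma~\ref{known}(a) and (b), every sequence $r_j\to0$ has a subsequence
along which $u_{y,r_j}$ converges in $C^1_{loc}(\R^n)$. The limits $u_0$ are the
\emph{blow-ups} at $y$. They satisfy
\begin{equation}\label{u0}
u_0\ge0,\qquad u_0(0)=0,\qquad \sup_{B_r}u_0\ge cr^q\quad\text{for all }r>0.
\end{equation}
By Lemma~\ref{known}(c) the convergence is in $C^2_{loc}$ on $G_0=\{\nabla u_0\neq0\}$, and
$\Delta_pu_0=1$ there.

Define $F_u=z^{p-1}|\nabla\nu|^2$ in $G$, and $F_u=0$ elsewhere.

\begin{lem}\label{integrable}
If $u$ is a solution in $D$, then $F_u\in L^1_{loc}(D)$.
\end{lem}
\begin{proof}
In $G$ we have $\partial_iu=z\nu_i$, so \eqref{lin} gives
$$
0=\nu_iLz+2A\nabla z\cdot\nabla\nu_i+zL\nu_i .
$$
Multiply by $\nu_i$ and sum over $i$. From $|\nu|^2=1$ we have $\sum_i\nu_i\nabla\nu_i=0$ and
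$\sum_i\nu_iL\nu_i=-\sum_iA\nabla\nu_i\cdot\nabla\nu_i$. Therefore
$$
Lz=z\sum_iA\nabla\nu_i\cdot\nabla\nu_i\ge F_u\qquad\text{in }G.
$$
Let $\eta\in C_c^\infty(D)$ and $\epsilon>0$, and put
$\gamma(t)=(t-\epsilon)_++\min\{1,(t-\epsilon)_+/\epsilon\}$. The function $\eta^2\gamma(z)$ is
Lipschitz with compact support in $G$, and $\gamma'\ge1$ almost everywhere on
$(\epsilon,\infty)$. Integrating by parts and using \eqref{CS},
\begin{align*}
\int\eta^2\gamma(z)F_u
&\le-\int_{\{z>\epsilon\}}\Big(\eta^2A\nabla z\cdot\nabla z
   +2\eta\gamma(z)A\nabla z\cdot\nabla\eta\Big)\\
&\le(p-1)\int_G(1+z)^2z^{p-2}|\nabla\eta|^2 .
\end{align*}
The last integral is finite and independent of $\epsilon$. As $\epsilon\to0$ we have
$\gamma(z)\to1+z$ in $G$, and Fatou's lemma finishes the proof.
\end{proof}

\begin{prop}\label{oneD}
For $\Hn$-almost every $y\in\Gamma$, each blow-up at $y$ has the form
\begin{equation}\label{profile}
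u_0(x)=H(x\cdot e)+H(-x\cdot e-b),\qquad |e|=1,\quad 0\le b\le\infty,
\end{equation}
where the second term is absent if $b=\infty$.
\end{prop}
\begin{proof}
If $F\in L^1_{loc}$, then $r^{1-n}\int_{B_r(y)}|F|\to0$ as $r\to0$ for $\Hn$-almost every $y$;
see \cite[Section 2.4.3]{EG}. Let $y\in\Gamma$ be such a point for $F_u$, and let
$u_0=\lim u_{y,r_j}$. Since $F_{u_{y,r}}(x)=rF_u(y+rx)$, for every $R>0$ we have
$$
\int_{B_R}F_{u_{y,r_j}}=r_j^{1-n}\int_{B_{Rr_j}(y)}F_u\to0 .
$$
The convergence is $C^2_{loc}$ on $G_0$, so $\nabla u_0/|\nabla u_0|$ is locally constant in
$G_0$.

Let $U$ be a component of $G_0$. In $U$ we have $\nabla u_0=z_0e$, where $z_0=|\nabla u_0|$
and $e$ is a fixed unit vector. The symmetry of $D^2u_0$ makes $\nabla z_0$ parallel to $e$,
and the equation says that $\partial_e(z_0^{p-1})=1$. Hence, for some constant $a$,
$$
z_0^{p-1}=x\cdot e-a\qquad\text{in }U.
$$
As $z_0$ is positive in $U$ and zero on $\partial U$, the set $U$ is open and relatively closed
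in the half-space $\{x\cdot e>a\}$. So $U$ is that half-space.

By \eqref{u0}, $G_0$ is not empty. Since its components are disjoint half-spaces, it consists
of one half-space or of two with opposite normals. Thus $\R^n\setminus G_0$ is convex, and $u_0$
is constant on it. This set contains the origin, so the constant is $0$, and by \eqref{u0} the
origin lies on its boundary. Integrating $\nabla u_0=(x\cdot e-a)^{q-1}e$ in each component
gives \eqref{profile}.
\end{proof}

\section{Directional Monotonicity.}\label{sec:mono}

\begin{prop}\label{mono}
There is $\epsilon_0=\epsilon_0(n,p)>0$ with the following property. If $u$ is a solution in
$B_8$, $0\in\Gamma$ and $\|u-H(x_n)\|_{C^1(B_1)}\le\epsilon_0$, then
$$
u+|\nabla'u|\le\partial_nu\qquad\text{in }B_{1/2}.
$$
\end{prop}
\begin{proof}
Fix $\xi=(\xi',1)$ with $|\xi'|\le1$, and let $g=(u-\partial_\xi u)_+$. It suffices to show
that $g=0$ in $B_{1/2}$. Since $H\le H'$ on $(-\infty,1]$, we have $g\le C\epsilon_0$ in $B_1$.
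By Lemma~\ref{known}, $\|u\|_{C^{1,\beta}(B_1)}\le C$, and so $\|g\|_{C^\beta(B_1)}\le C_0$.

We claim that
\begin{equation}\label{energy}
\int\eta^2g\le C\int|\nabla\eta|^2g^2\qquad\text{for all }\eta\in C_c^\infty(B_1).
\end{equation}
For small $h>0$ put $v=(1+h)u$, $w=u(\cdot+h\xi)$ and $g_h=(v-w)_+$. Where $g_h>0$ we have
$u>0$, and therefore
$$
\Delta_pv-\Delta_pw\ge(1+h)^{p-1}-1\ge h .
$$
Moreover $V(\nabla v)-V(\nabla w)=M\nabla(v-w)$, where the matrix
$$
M=\int_0^1DV\big(t\nabla v+(1-t)\nabla w\big)\,dt
$$
is symmetric and $0\le M\le CI$ on the support of $\eta$. Testing the equations for $v$ and $w$
with $\eta^2g_h$ and using \eqref{CS}, we find
$$
h\int\eta^2g_h\le-\int\Big(\eta^2M\nabla g_h\cdot\nabla g_h
 +2\eta g_hM\nabla g_h\cdot\nabla\eta\Big)\le C\int|\nabla\eta|^2g_h^2 .
$$
Divide by $h^2$. Since $g_h/h\to g$ locally uniformly as $h\to0$, we obtain \eqref{energy}.

Next let $\frac12\le R\le1$, $x\in B_R$ and $m=g(x)$. Then $g\ge m/2$ on $B_R\cap B_\rho(x)$,
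where $\rho=(m/2C_0)^{1/\beta}\le1$. Hence $\int_{B_R}g\ge cm^{1+n/\beta}$, which means that
\begin{equation}\label{interp}
\sup_{B_R}g\le C\Big(\int_{B_R}g\Big)^\kappa,\qquad\kappa=\frac\beta{n+\beta}.
\end{equation}
Set $R_k=\frac12+2^{-k-1}$ and $I_k=\int_{B_{R_k}}g$. Use \eqref{energy} with a cut-off function
that equals $1$ in $B_{R_{k+1}}$ and is supported in $B_{R_k}$, and then \eqref{interp}. This
gives
$$
I_{k+1}\le C_14^kI_k^{1+\kappa}.
$$
If $\epsilon_0$ is small, then $C_1I_0^\kappa\le4^{-1/\kappa}$, and induction yields
$I_k\le4^{-k/\kappa}I_0$. Letting $k\to\infty$, we conclude that $g=0$ in $B_{1/2}$.
\end{proof}

\section{H\"older Continuity of the Normal.}\label{sec:holder}

In this section we consider solutions that satisfy
\begin{equation}\label{cone}
|\nabla'u|\le\partial_nu\quad\text{and}\quad\partial_nu>0\qquad\text{in }\Omega
\end{equation}
in a ball centered at $0\in\Gamma$. This condition is preserved by the rescalings $u_{y,r}$.
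It implies that $G=\Omega$ in the ball, and that $u$ is nondecreasing along every $\xi$ with
$|\xi'|\le\xi_n$. So, for $y\in\Gamma$, we have $u(x)>0$ if $x_n-y_n>|x'-y'|$, and $u(x)=0$ if
$x_n-y_n\le-|x'-y'|$. Consequently $\Omega=\{x_n>f(x')\}$ near the origin, where $f$ is
$1$-Lipschitz and $f(0)=0$. We write $d=d(x)=\dist(x,\Gamma)$.

\begin{lem}\label{sizes}
Let $u$ be a solution satisfying \eqref{cone} in $B_{40}$, with $0\in\Gamma$. Then at every
$x\in\Omega\cap B_4$,
$$
u\le Cd^q,\qquad cd^{q-1}\le\partial_nu\le|\nabla u|\le Cd^{q-1},\qquad|D^2u|\le Cd^{q-2}.
$$
Moreover, if $v\ge0$ and $Lv=0$ in $B_{d/2}(x)$, then
$\sup_{B_{d/4}(x)}v\le C\inf_{B_{d/4}(x)}v$.
\end{lem}
\begin{proof}
Replace $u$ by $u_{x,d}$. By Lemma~\ref{known}(b) we then have $0<u\le C$ in $B_1$, so that
$\|u\|_{C^{1,\beta}(B_{1/2})}\le C$. By \eqref{lin}, the positive function
$W=(\partial_nu)^{p-1}$ solves
$$
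\dv\big((\partial_nu)^{2-p}A\nabla W\big)=0\qquad\text{in }B_1.
$$
This equation is uniformly elliptic, because $\partial_nu\le|\nabla u|\le\sqrt2\,\partial_nu$.
The divergence theorem applied to $\dv V(\nabla u)=1$ gives
$\sup_{B_{1/2}}|\nabla u|^{p-1}\ge\frac1{2n}$. By Moser's Harnack inequality,
$$
\inf_{B_{1/2}}W\ge c\sup_{B_{1/2}}W\ge c.
$$
Now Lemma~\ref{known}(c) bounds $D^2u(0)$. Also $L$ is uniformly elliptic in $B_{1/2}$, so
Moser's inequality applies to it as well. Scaling back proves the lemma.
\end{proof}

\begin{lem}\label{barrier}
Let $u$ be as in Lemma~\ref{sizes} and let $v=\partial_\xi u$ for some $\xi\in\R^n$. If
$v\ge0$ in $B_4$ and $v(e_n)\ge\frac12\partial_nu(e_n)$, then $v\ge c\,\partial_nu$ in
$B_{1/2}$.
\end{lem}
\begin{proof}
Put $\phi=|x|^2-\frac12$. Since $(q-1)(p-2)=2-q$, Lemma~\ref{sizes} gives $|A|\le Cd^{2-q}$ and
$|\nabla A|\le C|\nabla u|^{p-3}|D^2u|\le Cd^{1-q}$. Therefore, in $\Omega\cap B_1$,
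$$
L(\phi\,\partial_nu)=\partial_nu\,L\phi+2A\nabla\partial_nu\cdot\nabla\phi
\le Cd^{q-1}\big(d^{2-q}+d^{1-q}\big)+C\le C_1 .
$$
By \eqref{lin}, for any constant $K$ the function
$$
\psi=Kv+\phi\,\partial_nu-C_1u
$$
satisfies $L\psi\le0$ in $\Omega\cap B_1$. It is continuous and vanishes on $\Gamma$.

We choose $K=K(n,p)$ so that $\psi\ge0$ on $\Omega\cap\partial B_1$, where
$\psi=Kv+\frac12\partial_nu-C_1u$. By Lemma~\ref{sizes}, $u\le Cd\,\partial_nu$. So there is
$\delta=\delta(n,p)\in(0,\frac12)$ such that $C_1u\le\frac12\partial_nu$ wherever $d\le\delta$.
If instead $d(x)>\delta$, join $x$ to $e_n$ by the polygon with vertices
$x$, $(x',2)$, $2e_n$, $e_n$. Along it $d\ge\delta$, because $u$ is nondecreasing in $x_n$ and
positive in $\{x_n>|x'|\}$, and the balls of radius $d/2$ stay in $B_4$. A bounded number of
applications of the Harnack inequality in Lemma~\ref{sizes} gives $v(x)\ge cv(e_n)\ge c$. Since
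$u\le C$, we have $Kv(x)\ge C_1u(x)$ for large $K$.

The operator $L$ is locally uniformly elliptic in $\Omega$. By the strong maximum principle,
$\psi$ cannot have a negative minimum in $\Omega\cap B_1$. Thus $\psi\ge0$ there, and
$Kv\ge\frac14\partial_nu$ in $B_{1/2}$.
\end{proof}

\begin{prop}\label{graph}
There is $\alpha=\alpha(n,p)>0$ such that, if $u$ is a solution satisfying \eqref{cone} in
$B_{1/2}$ and $0\in\Gamma$, then $\Gamma$ is a $C^{1,\alpha}$ graph near the origin.
\end{prop}
\begin{proof}
Fix $i<n$ and let $\theta=\partial_iu/\partial_nu$ in $\Omega$, so that $|\theta|\le1$. Let
$y\in\Gamma\cap B_{1/4}$ and $r\le\frac1{160}$, and let $m_1$ and $m_2$ be the infimum and the
supremum of $\theta$ in $\Omega\cap B_{4r}(y)$. If $m_1<m_2$, the directional derivatives
$$
\frac{\partial_iu-m_1\partial_nu}{m_2-m_1}\qquad\text{and}\qquad
\frac{m_2\partial_nu-\partial_iu}{m_2-m_1}
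$$
are nonnegative in $B_{4r}(y)$, and their sum is $\partial_nu$. One of them is at least
$\frac12\partial_nu$ at $y+re_n$. Lemma~\ref{barrier}, applied to $u_{y,r}$, gives
$$
\osc_{\Omega\cap B_{r/2}(y)}\theta\le(1-c)\osc_{\Omega\cap B_{4r}(y)}\theta ,
$$
and this is trivial if $m_1=m_2$. By iteration,
$\osc_{\Omega\cap B_r(y)}\theta\le Cr^\alpha$ for some $\alpha=\alpha(n,p)\in(0,1)$. Hence
$\theta$ has a limit at each point of $\Gamma\cap B_{1/4}$, and these limits form a $C^\alpha$
function, which we also call $\theta$.

For $|x'|<\frac1{10}$ and small $t>0$, the level set $\{u=t\}$ is a smooth graph
$x_n=f_t(x')$ with $\partial_if_t=-\theta(x',f_t(x'))$. As $t\to0$, the functions $f_t$ decrease
to $f$, and $\partial_if_t$ converges boundedly to $-\theta(x',f(x'))$. So
$\partial_if=-\theta(x',f(x'))$ in the sense of distributions. As $f$ is Lipschitz, the right
hand side is $C^\alpha$.
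\end{proof}

\section{Almost Everywhere Regularity.}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Let $\Gamma_0$ be the set of points near which $\Gamma$ is a $C^{1,\alpha}$ graph, with $\alpha$
as in Proposition~\ref{graph}. This set is relatively open.

Let $y\in\Gamma\setminus\Sigma$ be a point at which Proposition~\ref{oneD} holds. Then some
blow-up $\lim u_{y,r_j}$ has the form \eqref{profile} with $b>0$. We rotate so that $e=e_n$, and
put $\rho=\min(b,1)$. Then
$$
u_{y,\rho r_j}\to H(x_n)\qquad\text{in }C^1(\overline{B_1}).
$$
For large $j$, Proposition~\ref{mono} shows that $u_{y,\rho r_j}$ satisfies \eqref{cone} in
$B_{1/2}$, and Proposition~\ref{graph} gives $y\in\Gamma_0$. Thus
$\Hn(\Gamma\setminus(\Gamma_0\cup\Sigma))=0$.

If $y\in\Sigma$, every sequence $r_j\to0$ has a subsequence along which $u_{y,r_j}$ converges to
a function that is positive almost everywhere. By dominated convergence,
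$|\{u_{y,r}=0\}\cap B_1|\to0$ as $r\to0$. So $\{u=0\}$ has density zero at $y$, whereas it has
density $\frac12$ wherever $\Omega$ has a measure theoretic normal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Generic}]
It is enough to consider $t\in(0,T)$ for a fixed $T$. We have $0\le u^t\le\max\varphi+T$ and
$|\Delta_pu^t|\le1$. By the global $C^{1,\beta}$ estimate for the Dirichlet problem \cite{Lie},
the functions $u^t$ have a common Lipschitz constant $K>0$ in $\overline{B_1}$.

Let $s<t$ and $h\in\R^n$ with $K|h|\le t-s$. Since $u^t-u^s=t-s$ on $\partial B_1$, the
inequality
\begin{equation}\label{shift}
u^s(x)\le u^t(x+h)
\end{equation}
holds on the boundary of $B_1\cap(B_1-h)$. Where it fails we have $u^s>0$, and so
$\Delta_pu^s=1\ge\Delta_pu^t(\cdot+h)$. Testing with $(u^s-u^t(\cdot+h))_+$ and using the strict
monotonicity of $V$, we see that \eqref{shift} holds in all of $B_1\cap(B_1-h)$.

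Define $\tau(x)=\sup\big(\{0\}\cup\{t\in(0,T):u^t(x)=0\}\big)$. By \eqref{shift}, the function
$\tau$ is $K$-Lipschitz in $B_1$ and
$$
\{\tau>t\}\subset\{u^t=0\}\subset\{\tau\ge t\}.
$$
The first of these sets is open, so $\Gamma^t\subset\{\tau=t\}$. Let $N$ be the set where $\tau$
is not differentiable or $\nabla\tau=0$. By Rademacher's theorem and the coarea formula
\cite{EG},
$$
\int_0^T\Hn(N\cap\{\tau=t\})\,dt\le\int_N|\nabla\tau|=0 .
$$
At a point of $\Gamma^t\setminus N$ the set $\{\tau>t\}\subset\{u^t=0\}$ has density $\frac12$,
so such a point is not two-sided. Hence, for almost every $t$, the two-sided points of $u^t$
form an $\Hn$-null set, and Theorem~\ref{MainThm} gives the conclusion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} H. W. Alt and D. Phillips, \emph{A free boundary problem for semilinear elliptic
equations}, J. Reine Angew. Math. 368 (1986), 63--107.

\bibitem{A} J. Andersson, \emph{Almost everywhere regularity for the free boundary of the
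normalized $p$-harmonic obstacle problem $p>2$}, arXiv:1611.04397. Journal version:
St. Petersburg Math. J. 32 (2021), 415--433.

\bibitem{C} L. A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. 4
(1998), 383--402.

\bibitem{DS} D. De Silva and O. Savin, \emph{On certain degenerate one-phase free boundary
problems}, arXiv:1912.06551.

\bibitem{DV} J. I. D\'{\i}az and L. V\'eron, \emph{Local vanishing properties of solutions of
elliptic and parabolic quasilinear equations}, Trans. Amer. Math. Soc. 290 (1985), 787--814.

\bibitem{DiB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of
degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of
Functions}, CRC Press, 1992.

\bibitem{FSV} A. Farina, B. Sciunzi and E. Valdinoci, \emph{Bernstein and De Giorgi type
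problems: new results via a geometric approach}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7
(2008), 741--791.

\bibitem{FRS} A. Figalli, X. Ros-Oton and J. Serra, \emph{Generic regularity of free boundaries
for the obstacle problem}, Publ. Math. IH\'ES 132 (2020), 181--292.

\bibitem{FZ} F. Franceschini and W. Zato\'n, \emph{$C^\infty$ partial regularity of the singular
set in the obstacle problem}, Anal. PDE 18 (2025), 199--264.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of
Second Order}, 2nd ed., Springer, 1983.

\bibitem{KKPS} L. Karp, T. Kilpel\"ainen, A. Petrosyan and H. Shahgholian, \emph{On the porosity
of free boundaries in degenerate variational inequalities}, J. Differential Equations 164
(2000), 110--117.

\bibitem{Lie} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic
equations}, Nonlinear Anal. 12 (1988), 1203--1219.

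\bibitem{Sak} M. Sakai, \emph{Regularity of free boundaries in two dimensions}, Ann. Scuola Norm.
Sup. Pisa Cl. Sci. (4) 20 (1993), 323--339.

\bibitem{Ser} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math.
111 (1964), 247--302.

\bibitem{SZ} P. Sternberg and K. Zumbrun, \emph{A Poincar\'e inequality with applications to
volume-constrained area-minimizing surfaces}, J. Reine Angew. Math. 503 (1998), 63--85.

\bibitem{T} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic
equations}, J. Differential Equations 51 (1984), 126--150.

\bibitem{Z} A. Zahl, \emph{Free boundary regularity for non-convex fully nonlinear Alt-Phillips
problems}, arXiv:2608.01508.

\end{thebibliography}

\end{document}
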